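# A short proof that rectangular tileability is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jed Yang proved that no algorithm decides whether a finite set of polyominoes tiles some rectangle by translations. We give a direct proof from the word problem for string rewriting. It consists of two short lemmas and uses no Wang tiles, border frame, interlocking corners or minimal rectangle. The same construction shows that 12 tiles suffice, where Yang's bound was 19.

## 1. Introduction

We use the conventions of [Y]. A *tile* is a finite set of cells of $\mathbb Z^2$ whose shape is simply connected. A finite set of tiles *tiles* a region if the region can be partitioned into translates of these tiles.

**Theorem 1** (Yang [Y, Theorem 1.2]). *It is undecidable whether a given finite set of tiles tiles some rectangle.*

**Theorem 2.** *The problem remains undecidable for sets of at most 12 tiles, even if each tile has height at most 7 and each of its columns is an interval.*

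### Previous proofs

Yang's proof has four stages.

1. Post's correspondence problem is encoded by tiles with colored edges, including transmitter tiles that move index tags sideways.
2. Eight border tiles are added to form a frame.
3. Colors are converted to shapes by Golomb's method [G]. Corner zigzags force the tiles onto a grid, and the method is modified along the border.
4. A smallest tileable rectangle is chosen, to exclude frames inside frames.

A count of the tiles gives the bound 80. Yang also sketches a second construction, based on Ollinger's 11 polyominoes [O], which gives 19 [Y, Theorem 3.5]. I know of no smaller earlier bound.

Another proof of Theorem 1 appears in Impagliazzo's lecture notes [I]. It is a chain of three reductions, from halting to a normalized halting problem, then to a "legal sub-matrix" problem, and then to tiling.

### What is new

The proof of Theorem 1 in Sections 2 and 3 is new, as is Theorem 2. Two observations remove most of the usual work.

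* **No constraints between horizontal neighbors are needed.** Our tiles have straight left and right sides. The side of the rectangle aligns them, so there are no side colors, side borders or corner gadgets.
* **The computation need not be unique or enclosed.** One tile, repeated along the floor, writes many copies of the input. Each copy comes with a few blanks, and the copies take turns using all the blanks as workspace. For the converse we read a tiling only up to the first tile with a flat top, so whatever lies above that tile is irrelevant.

Several ingredients are old. Encoding symbols by teeth and notches goes back to Golomb [G]. Horizontal bars carrying words appear, with colored edges, in [Y] and [JR]. Padding with blanks and the word codings used below are standard; for the codings see [N].

Section 5, which is not needed for Theorems 1 and 2, uses the same shapes to reprove the other result in the title of [Y]. We do not treat Yang's variant with rotated or dilated tiles.

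### The source problem

A *rewriting system* $R$ is a finite set of rules $\ell\to r$, where $\ell$ and $r$ are words. A step replaces one occurrence of some $\ell$ by the corresponding $r$. We write $s\to^*t$, and say that $s$ *derives* $t$, if zero or more steps lead from $s$ to $t$.

**Fact A** (Post [P]). *Given $R$, $s$ and $t$, it is undecidable whether $s\to^*t$.*

**Fact B** (Matiyasevich and Sénizergues [MS, Theorem 4.1]). *This remains true for systems with three rules.*

Theorem 1 uses only Fact A. That fact is the halting problem with configurations written as words, and it is a standard starting point for proving Post's correspondence problem undecidable. Fact B is used only for Theorem 2. It also underlies Yang's bound of 80.

We may assume that $s$, $t$ and both sides of every rule are nonempty. To arrange this, take a new letter $e$ and replace each of these words $c_1\cdots c_m$ by $ec_1e\cdots c_me$. Derivations carry over to the new system, and erasing $e$ carries them back.

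## 2. Bars

Fix $M\ge2$, and use the integers $0,\dots,M-1$ as letters. All intervals are intervals of integers. For letters $c$ and $d$, define the *block*

$$B(c,d)=\bigl(\{0,2\}\times[0,M)\bigr)\ \cup\ \bigl(\{1\}\times[-c,\,M-d)\bigr).$$

This is a $3\times M$ rectangle with a *tooth* of length $c$ below and a *notch* of depth $d$ above. The letter $0$ gives a flat side. A translate of a block *stands at height* $h$ if its outer columns begin at height $h$.

For words $u,v$ of the same length $m\ge1$, the *bar* $\langle u,v\rangle$ is the union of $B(u_1,v_1),\dots,B(u_m,v_m)$, placed side by side at height $0$. We call $u$ its *bottom word* and $v$ its *top word*. Every column of a bar is an interval containing height $0$. Hence a bar is simply connected, and so is a tile. Here are three examples with $M=4$.

```
 height    B(1,2)     <12,21>     <00,21>
    3       X.X       X.XX.X      X.XX.X
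    2       X.X       X.XXXX      X.XXXX
    1       XXX       XXXXXX      XXXXXX
    0       XXX       XXXXXX      XXXXXX
   -1       .X.       .X..X.      ......
   -2       ...       ....X.      ......
```

Let $P$ be a finite set of bars. Write $w\Rightarrow w'$ if some row of bars from $P$, placed side by side, has bottom word $w$ and top word $w'$.

**Lemma 3.** *$P$ tiles some rectangle if and only if, for some $N,H\ge1$, there is a chain*

$$0^N=w_0\Rightarrow w_1\Rightarrow\cdots\Rightarrow w_H=0^N. \tag{1}$$

*Proof.* Consider a stack of blocks in the same three columns, standing at heights $0,M,\dots,(H-1)M$. It tiles the part of these columns at heights $[0,HM)$ exactly when the lowest tooth is $0$, the highest notch is $0$, and every other notch equals the tooth above it. So stacking the rows of a chain (1) tiles a $3N\times HM$ rectangle.

Conversely, take a tiling of a rectangle whose bottom row is at height $0$, and cut every bar into its blocks. The first column of the rectangle can be covered only by left columns of blocks. These blocks therefore stand at heights $0,M,\dots,(H-1)M$, where $HM$ is the height of the rectangle. Their right columns fill the third column. Any block that meets the second column also meets the first or the third, so it is one of these blocks. Thus this stack tiles exactly the first three columns.

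Remove the stack and repeat. We find that the blocks form $N$ such stacks side by side, for some $N$. Each bar consists of consecutive blocks at one height, so the $H$ rows give a chain (1). ∎

## 3. The reduction

Let $R$ be a rewriting system over an alphabet $\Sigma$. Let $\sigma,\tau$ be nonempty words over $\Sigma$, and put $k=|\sigma|+|\tau|$. Add two new letters, $0$ and a *blank* $\square$. Put $M=|\Sigma|+2$ and identify the letters other than $0$ with $1,\dots,M-1$. Let $P(R,\sigma,\tau)$ consist of the following bars.

| Name | Bars | Range |
|---|---|---|
| start | $\langle 0^k,\ \sigma\,\square^{\lvert\tau\rvert}\rangle$ | |
| finish | $\langle \tau\,\square^{\lvert\sigma\rvert},\ 0^k\rangle$ | |
| copy | $\langle c,\ c\rangle$ | $c\in\Sigma\cup\{\square\}$ |
| swap | $\langle c\,\square,\ \square\,c\rangle$ and $\langle \square\,c,\ c\,\square\rangle$ | $c\in\Sigma$ |
| rule | $\langle \ell\,\square^{\lvert r\rvert},\ r\,\square^{\lvert\ell\rvert}\rangle$ | $(\ell\to r)\in R$ |

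There are at most $3|\Sigma|+|R|+3$ of them.

**Lemma 4.** *Let $P=P(R,\sigma,\tau)$.*

*(a) If $\sigma\to^*\tau$, then $P$ tiles a rectangle.*

*(b) If $P$ tiles a rectangle, then for some $n\ge1$ the word $\sigma^n$ derives a word containing $\tau$ as a contiguous subword.*

*Proof.* (a) Fix a derivation of $\tau$ from $\sigma$. Let $L$ be the greatest length of a word in it, and put $n=2L$. Rewriting the copies of $\sigma$ one after another gives a derivation $\sigma^n\to^*\tau^n$. Since $|\sigma|,|\tau|\le k-1$, every word in this derivation has length at most

$$(n-1)(k-1)+L\le nk-L.$$

A *padding* of such a word is a word of length $nk$ obtained from it by inserting blanks. It has at least $L$ blanks. Rows made of one swap bar and copy bars lead from any padding to any other padding of the same word.

Consider a step $y\ell z\to yrz$ of the derivation. Since $|r|\le L$, we can move the blanks to reach a padding of the form $y\,\ell\,\square^{|r|}z\,\square^m$. One rule bar, with copy bars elsewhere, turns it into a padding of $yrz$. Doing this for every step gives

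$$0^{nk}\Rightarrow(\sigma\,\square^{|\tau|})^n\Rightarrow\cdots\Rightarrow(\tau\,\square^{|\sigma|})^n\Rightarrow0^{nk},$$

where the first row consists of start bars and the last of finish bars. Lemma 3 applies.

(b) Take a chain (1). Only the start bar has a $0$ in its bottom word, so $w_1=(\sigma\,\square^{|\tau|})^n$ for some $n\ge1$. The word $w_1$ contains no $0$, but $w_H$ does. Let $j\ge1$ be least such that $w_{j+1}$ contains a $0$.

The rows leading from $w_1$ to $w_j$ involve no $0$, so they use only copy, swap and rule bars. Hence $\sigma^n$ derives the word obtained from $w_j$ by erasing blanks. Only the finish bar has a $0$ in its top word, so the row from $w_j$ to $w_{j+1}$ uses it. Therefore $w_j$ contains $\tau$, and it still does after the blanks are erased. ∎

**Proof of Theorem 1.** Given $R,s,t$, add a new letter $\#$ to the alphabet, and put

$$\sigma=\#s\#,\qquad \tau=\#t\#.$$

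The tile set $P=P(R,\sigma,\tau)$ is computable from $R,s,t$. If $s\to^*t$, then $\sigma\to^*\tau$, so $P$ tiles a rectangle by Lemma 4(a).

For the converse, recall that no rule involves $\#$ or has an empty left side. So every word derived from $\sigma^n$ has the form

$$\#x_1\#\,\#x_2\#\cdots\#x_n\#,\qquad\text{with } s\to^*x_i \text{ for all } i.$$

If $P$ tiles a rectangle, then by Lemma 4(b) some such word contains $\#t\#$. As $t$ is nonempty, it equals some $x_i$, and so $s\to^*t$.

Thus $P$ tiles a rectangle if and only if $s\to^*t$. This is undecidable by Fact A. ∎

## 4. Twelve tiles

**Proof of Theorem 2.** Let $R$ have three rules, and form $\sigma$ and $\tau$ as above. List the letters, including $\#$, as $c_1,\dots,c_m$. Encode words over the alphabet $\{a,b\}$ by $\varphi(c_i)=ab^ia$.

In an encoded word, $ab$ occurs only at the start of a codeword, and no codeword is a prefix of another. So for nonempty $x$, every occurrence of $\varphi(x)$ in $\varphi(y)$ comes from an occurrence of $x$ in $y$. Consequently the derivations from $\varphi(\sigma)^n$ under the encoded rules $\varphi(R)$ are exactly the encodings of the derivations from $\sigma^n$ under $R$. Also, $\varphi(y)$ contains $\varphi(\tau)$ only if $y$ contains $\tau$.

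The proof of Theorem 1 therefore shows that $P(\varphi(R),\varphi(\sigma),\varphi(\tau))$ tiles a rectangle if and only if $s\to^*t$. This is undecidable by Fact B.

The set has at most $3\cdot2+3+3=12$ bars. Since $M=4$, each bar lies within the seven rows $-3,\dots,3$. ∎

To obtain exactly 19 tiles, or any other number from 12 on, add bars $\langle\square^i,\square^i\rangle$. These are unions of copy bars, so they do not change which regions can be tiled.

## 5. Complements of finite regions

**Theorem 5** (Yang [Y, Theorem 1.1]). *There is a fixed finite set of tiles for which it is undecidable whether it tiles the complement of a given finite region $\Gamma$. One may take $\Gamma$ to be a bar.*

*Proof.* Fix a deterministic Turing machine with an undecidable halting problem and a one-way infinite tape, which never tries to move off the left end. It has blank symbol $\square$ and initial state $q_0$, and it halts when no instruction applies. Write a configuration as a word ${\vdash}\,y\,q\,z\,{\dashv}$. This means that the tape holds $yz\square\square\cdots$, the state is $q$, and the head is on the cell after $y$.

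Choose $M$ large. Identify the tape symbols, the states and the two end markers with distinct integers strictly between $0$ and $M/2$. Take the copy bars $\langle c,c\rangle$ for tape symbols and end markers, together with these *head bars*:

* $\langle qa,\ bp\rangle$, if in state $q$ reading $a$ the machine writes $b$, enters state $p$ and moves right;
* $\langle cqa,\ pcb\rangle$ for every tape symbol $c$, if it moves left instead;
* $\langle q\,{\dashv}\,\square,\ q\,\square\,{\dashv}\rangle$ for every state $q$.

A bar of the last kind only writes out one more blank of the same configuration. For an input $x$, let

$$\Gamma=\langle\square^{|x|+3},\ {\vdash}\,q_0\,x\,{\dashv}\rangle,$$

standing at height $0$. We show that the complement of $\Gamma$ can be tiled if and only if the machine runs forever on $x$.

Suppose it runs forever. Fill the rest of the row of $\Gamma$, and all lower rows, with $\langle\square,\square\rangle$. Follow the computation in the higher rows, using one head bar in each row and copy bars elsewhere. This tiles the complement.

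Conversely, take a tiling of the complement, and cut all bars, including $\Gamma$, into blocks. We claim that exactly $M$ units above each block $B(c,d)$ there is a block with tooth $d$. The lowest cell of the notch has its left, right and lower neighbors in $B(c,d)$. It can therefore be covered only by the tip of a tooth, say of length $c'$. The left columns of the two blocks are then separated by $c'-d$ cells, where $0\le c'-d<M/2$. Every column of every block has more than $M/2$ cells, so a nonempty gap could not be filled. Hence $c'=d$, which proves the claim.

Now suppose that a run of adjacent blocks, standing at a common height $h\ge0$, has a configuration $C$ as its top word. The blocks of $\Gamma$ form such a run. By the claim, the run directly above it has bottom word $C$, and none of its blocks belongs to $\Gamma$. The block over the state belongs to a head bar.

No other head bar meets this upper run. Such a bar would have its state outside the run, so its bottom word would contain $\vdash$, or would contain $\dashv$ to the left of the state. No head bar does.

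So the upper run, extended by one block if its head bar is of the last kind, again has a configuration as its top word. This is either the successor of $C$, or $C$ with one more blank written out. The second case cannot occur twice in succession. By induction, the machine runs forever. ∎

## References

[G] S. W. Golomb, *Tiling with sets of polyominoes*, J. Combin. Theory 9 (1970), 60–71.

[I] R. Impagliazzo, *Tiling is not decidable*, CSE 200 lecture notes, UC San Diego, January 2016. Notes by J. Gao, adapted from notes by W. Matthews.

[JR] E. Jeandel and N. Rolin, *Fixed parameter undecidability for Wang tilesets*, Electron. Proc. Theor. Comput. Sci. 90 (2012), 69–85.

[MS] Yu. Matiyasevich and G. Sénizergues, *Decision problems for semi-Thue systems with a few rules*, Theoret. Comput. Sci. 330 (2005), 145–169.

[N] F. Nicolas, *(Generalized) Post Correspondence Problem and semi-Thue systems*, arXiv:0802.0726.

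[O] N. Ollinger, *Tiling the plane with a fixed number of polyominoes*, LATA 2009, Lecture Notes in Comput. Sci. 5457, 638–647.

[P] E. L. Post, *Recursive unsolvability of a problem of Thue*, J. Symbolic Logic 12 (1947), 1–11.

[Y] J. Yang, *Rectangular tileability and complementary tileability are undecidable*, European J. Combin. 41 (2014), 20–34; arXiv:1212.3380. Theorem numbers refer to the arXiv version.
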